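\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\W}{\mathbf{WQSym}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Pol}[1]{\K\langle #1\rangle}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\pck}{pck}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\ari}{ar}
\DeclareMathOperator{\id}{id}

\title{Polynomial realizations, freeness,\\ and natural Hopf algebras of nonsymmetric operads}
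\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giraudo realized the natural Hopf algebras of free nonsymmetric operads, and of some of their
quotients, by polynomials on alphabets carrying families of unary and binary relations. We prove
that a connected graded Hopf algebra over any field admits a polynomial realization in this sense
if and only if it is free as an algebra, and that colored totally ordered alphabets always suffice.
For the natural Hopf algebra of any finitely factorizable graded operad, we give an explicit
embedding, with nonnegative integer coefficients, into colored word quasi-symmetric functions. We
also determine the least number of colors for such an embedding. For the free operad on one
generator of arity $k$, it is asymptotic to $(e\ln 2)\,k/\ln k$.
\end{abstract}

\section*{Introduction}
To give a polynomial realization (\emph{PR} for short) of a Hopf algebra is to encode its elements
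faithfully by polynomials in noncommuting variables, so that multiplying polynomials computes the
product and doubling the alphabet computes the coproduct. The classical examples use a totally
ordered alphabet \cite{DHT02,NT06}, and the Hopf algebra $\W$ of word quasi-symmetric functions
\cite{Hiv99} is the prototype. Hopf algebras of forests have led to alphabets with other binary
relations \cite{FNT14}. These realizations were found one family at a time.

A finitely factorizable graded nonsymmetric operad $\Op$ has a natural Hopf algebra $\Nat(\Op)$
\cite{ML14,BG16}. Giraudo introduced a general notion of PR, on alphabets carrying arbitrary
relations. He built such a PR of $\Nat(\Op)$ when $\Op$ is free, or is the quotient of a free operad
by a congruence which has finite classes and preserves the number of nodes
\cite[Theorems~3.1 and~4.1]{Gir23}; the long version is \cite{Gir24}. His alphabets have a root
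relation, one relation per generator, and one relation per child position. Specializing them to
ordered alphabets gives a morphism to $\W$, or to a decorated version of it, which is not injective
in general. The third open question of \cite{Gir23} asks for a stronger result of this kind.

Our main result determines all the connected graded Hopf algebras which have a PR: \emph{they are
exactly those which are free as algebras, and each of them embeds into a colored version of $\W$}.
So colored ordered alphabets realize everything that related alphabets can realize. This holds over
any field and with no finiteness assumption, and it applies to every $\Nat(\Op)$. Among earlier
results, the closest to the necessity of freeness is the theorem of Yu and Zhou \cite{YZ26} that
Hopf subalgebras, and even coideal subalgebras, of free connected graded Hopf algebras are free. It
does not apply to a PR, where the ambient algebra of polynomials is not given a coproduct extending
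that of the Hopf algebra.

Section~\ref{sec:prelim} collects the definitions. In Section~\ref{sec:operads}, we embed every
$\Nat(\Op)$ into colored $\W$ by an explicit positive formula, which uses finitely many colors when
$\Op$ is finitely generated (Theorem~\ref{thm:operads}). Section~\ref{sec:freeness} proves the
characterization (Theorem~\ref{thm:main}). In Section~\ref{sec:colors}, we show that the dimensions
of the spaces of primitive elements decide whether a free Hopf algebra embeds into a given free and
cofree one (Theorem~\ref{thm:criterion}). This gives the least possible number of colors.
Section~\ref{sec:arities} evaluates this number, exactly for operads generated in degree $1$ and
arities at most $2$, and asymptotically for free operads on one generator of large arity.

\medskip
\emph{General notations and conventions.}
The ground field $\K$ is arbitrary. All Hopf algebras $H=\bigoplus_{n\ge0}H_n$ are graded and
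connected, and the $H_n$ may have infinite dimension. Morphisms and subalgebras are graded, and an
\emph{embedding} is an injective Hopf algebra morphism. On $H_+:=\bigoplus_{n\ge1}H_n$ we set
$\delta(x):=\Delta(x)-x\otimes1-1\otimes x$. We write $\Prim(H):=\ker\delta$ and
$p_n(H):=\dim\Prim(H)_n$. The empty word is $\epsilon$, and $[k]:=\{1,\dots,k\}$.

\section{Hopf algebras, operads, and alphabets}\label{sec:prelim}

\subsection{Free and cofree Hopf algebras}
A \emph{minimal generating set} of a Hopf algebra $H$ is a set of homogeneous elements whose classes
form a basis of $H_+/H_+^2$. Such a set generates $H$. We say that $H$ is \emph{free} if it is a
free associative algebra. In this case every minimal generating set generates $H$ freely (this is
standard, see the proof of \cite[Lemma~2.6]{YZ26}). We say that $H$ is \emph{cofree} if it is
isomorphic, as a graded coalgebra, to $\bigoplus_{k\ge0}P^{\otimes k}$ with the deconcatenation
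coproduct, where $P=\Prim(H)$.

\subsection{Natural Hopf algebras of operads}
An \emph{operad} $\Op$ is here a nonsymmetric set operad, with arity map $\ari$, unit $\mathbf 1$,
and composition $y[z_1,\dots,z_k]$, subject to the two conditions used in \cite{Gir23} to define
$\Nat(\Op)$. First, each element has finitely many factorizations $y[z_1,\dots,z_k]$. Second, $\Op$
has a degree map $\dg:\Op\to\N$ which is additive under composition and vanishes only at
$\mathbf 1$. The \emph{natural Hopf algebra} $\Nat(\Op)$ is the free algebra on elements $\E_x$ of
degree $\dg(x)$, for $x\ne\mathbf 1$. With the convention $\E_{\mathbf 1}:=1$, its coproduct is
\begin{equation}\label{eq:coproduct}
\Delta(\E_x)=\sum_{x=y[z_1,\dots,z_k]}\E_y\otimes\E_{z_1}\cdots\E_{z_k}.
\end{equation}

\subsection{Polynomial realizations}
For a set $A$, let $\Pol A$ be the algebra of possibly infinite linear combinations of words on $A$
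of bounded length, graded by length. Let $\Pol{A,A'}$ be the algebra defined in the same way from
the pairs of words $u\otimes v$, with $u$ on $A$ and $v$ on $A'$. It contains
$\Pol A\otimes\Pol{A'}$. Sending a word to the pair of its subwords on $A$ and on $A'$ defines an
algebra morphism $\theta:\Pol{A\sqcup A'}\to\Pol{A,A'}$.

Following \cite{Gir23,Gir24}, a \emph{polynomial realization} of $H$ consists of
\begin{enumerate}
\item[(R1)] a class of alphabets endowed with relations, and an associative operation $\oplus$ on
this class which is the disjoint union on the underlying sets;
\item[(R2)] for each alphabet $A$ of the class, a graded unital algebra morphism
$\rr_A:H\to\Pol A$;
\end{enumerate}
such that
\begin{enumerate}
\item[(R3)] $\theta\circ\rr_{A\oplus A'}=(\rr_A\otimes\rr_{A'})\circ\Delta$ for all $A$ and $A'$ in
the class;
\item[(R4)] some $A$ in the class is \emph{faithful}, meaning that $\rr_A$ is injective.
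\end{enumerate}
The multiplicativity in (R2) is required in the introduction of \cite{Gir23} and is written into the
formal definition in \cite{Gir24}.

\subsection{Colored word quasi-symmetric functions}
Let $D$ be a set of \emph{colors}. A \emph{$D$-ordered alphabet} is a set $D\times I$, where $I$ is
a totally ordered set of \emph{levels}. Its relations record colors and compare levels, and the
letter $(d,i)$ is written $d_i$. The sum of $D\times I$ and $D\times I'$ is $D\times(I+I')$, where
$I+I'$ is the ordinal sum. When $D$ is a singleton, these are the usual totally ordered alphabets.

The word $\pck(w)$ is obtained from $w$ by renumbering increasingly, by $1,2,\dots$, the levels
occurring in $w$. A word of this form is \emph{packed}, and $\max(u)$ is the number of levels of a
packed word $u$. The Hopf algebra $\W^D$ (see \cite{Hiv99,NT06} for one color and \cite{Gir24} for
several) has a basis $(\M_u)$ indexed by the packed words, and
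\[
\M_u\M_v=\sum_{\substack{ww'\text{ packed}\\ \pck(w)=u,\ \pck(w')=v}}\M_{ww'},
\qquad
\Delta(\M_u)=\sum_{k=0}^{\max(u)}\M_{u_{\le k}}\otimes\M_{\pck(u_{>k})}.
\]
Here $u_{\le k}$ and $u_{>k}$ are the subwords of letters of level at most $k$ and greater than $k$.
The maps
\[
\mm_I:\W^D\to\Pol{D\times I},\qquad \mm_I(\M_u):=\sum_{\pck(w)=u}w,
\]
form a PR of $\W^D$, and $\mm_\N$ is injective. Therefore any embedding $\phi:H\to\W^D$ gives a PR
$(\mm_I\circ\phi)_I$ of $H$ on $D$-ordered alphabets. We write $\W^{(s)}$ when $D=[s]$, and we write
$\pi:\W^D\to\Pol D$ for the map $\mm_I$ when $I$ is a singleton.

Let $f_n$ be the number of packed words of length $n$ on one color, and define $c_n$ by
$\sum_{n\ge1}c_nt^n=1-(\sum_{n\ge0}f_nt^n)^{-1}$. For $n=1,\dots,5$, the $f_n$ are $1,3,13,75,541$
and the $c_n$ are $1,2,8,48,368$. The next statement is known for one color \cite{BZ09}.

\begin{Proposition}\label{prop:cofree}
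For any set $D$, the Hopf algebra $\W^D$ is cofree. Moreover, $p_n(\W^{(s)})=s^nc_n$ and
$f_{n-1}\le c_n\le f_n$ for all $n\ge1$.
\end{Proposition}

\begin{proof}
Let $u*v$ be $u$ followed by $v$, with the levels of $v$ raised by $\max(u)$. Setting
$\M_u*\M_v:=\M_{u*v}$ defines a second associative unital product. Splitting the sum defining
$\Delta(\M_{u*v})$ into the ranges $k\ge\max(u)$ and $k\le\max(u)$ gives
\[
\Delta(x*y)=(x\otimes1)*\Delta(y)+\Delta(x)*(1\otimes y)-x\otimes y .
\]
By the theorem of Loday and Ronco \cite[Theorem~2.6]{LR06}, valid over any field, a connected
coalgebra with such a product is isomorphic to the tensor coalgebra on its primitive elements,
through $x_1\otimes\dots\otimes x_k\mapsto x_1*\dots*x_k$. So $\W^D$ is cofree. Comparing Hilbert
series gives $\sum_n f_ns^nt^n=(1-\sum_n p_n(\W^{(s)})t^n)^{-1}$, whence the formula for $p_n$.

Each packed word factors uniquely into $*$-indecomposable ones, so $c_n$ counts the indecomposable
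one-color packed words of length $n$. Any packed word of length $n-1$ becomes indecomposable when a
letter of level $1$ is appended to it. This proves the inequalities.
\end{proof}

The classical estimate $f_n\sim n!/(2(\ln2)^{n+1})$ now yields
\begin{equation}\label{eq:growth}
c_n^{1/n}\sim\frac{n}{e\ln2}.
\end{equation}

\section{Natural Hopf algebras on ordered alphabets}\label{sec:operads}
Let $\Op$ be an operad and let $S\subseteq\Op\setminus\{\mathbf 1\}$ generate $\Op$. For instance,
one can take $S=\Op\setminus\{\mathbf 1\}$. The elements of the free operad $\T(S)$ are the
\emph{terms}: planar rooted trees whose internal nodes $v$, called simply \emph{nodes}, have a
decoration $g_v\in S$ and $\ari(g_v)$ children. The unit is the leaf $\perp$. We grade $\T(S)$ by
$\dg(t):=\sum_v\dg(g_v)$, so that the evaluation morphism $\ev:\T(S)\to\Op$ is surjective and
preserves degrees.

A \emph{forest} is a word $F=t_1\cdots t_k$ of terms other than $\perp$, and
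$\E_F:=\E_{t_1}\cdots\E_{t_k}$. Its nodes are listed in left-to-right preorder. A set $U$ of nodes
is \emph{upper} if it contains the parent of each of its non-root elements. Let $F_U$ be obtained
from $F$ by replacing the subterms rooted outside $U$ by leaves and discarding the terms equal to
$\perp$. Let $F^U$ be the left-to-right list of the maximal subterms rooted outside $U$. The
preorders of $F_U$ and $F^U$ are induced by that of $F$. The factorizations of a term correspond to
its upper sets, so in $\Nat(\T(S))$ formula \eqref{eq:coproduct} reads
\begin{equation}\label{eq:cuts}
\Delta(\E_F)=\sum_{U\text{ upper}}\E_{F_U}\otimes\E_{F^U}.
\end{equation}
The following lemma is the construction of \cite[Theorem~3.1]{Gir23} (see also \cite{BG16}), with
generators of arbitrary degrees.

\begin{Lemma}\label{lem:fibers}
The assignment $\iota(\E_x):=\sum_{\ev(t)=x}\E_t$ defines an embedding
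$\iota:\Nat(\Op)\to\Nat(\T(S))$.
\end{Lemma}

\begin{proof}
The fiber of $\ev$ above $\mathbf 1$ is $\{\perp\}$. A term $g(t_1,\dots,t_k)$ above $x$ gives one
of the finitely many factorizations $x=g[\ev(t_1),\dots,\ev(t_k)]$, and $\dg(t_i)<\dg(x)$ for all
$i$. By induction on the degree, all fibers are finite. Hence $\iota$ is a well-defined algebra
morphism. It is injective, since it sends distinct monomials in the $\E_x$ to sums over disjoint
nonempty sets of forests. Finally, both $\Delta\iota(\E_x)$ and $(\iota\otimes\iota)\Delta(\E_x)$
are the sum of $\E_t\otimes\E_{t_1}\cdots\E_{t_k}$ over all tuples of terms such that
$\ev(t)[\ev(t_1),\dots,\ev(t_k)]=x$.
\end{proof}

A \emph{leveling} of a forest $F$ in a totally ordered set $I$ is a map $\lambda$ from the nodes of
$F$ to $I$ which weakly increases from parent to child. It is \emph{packed} if it is a surjection
onto some $[k]$. Let $J_\lambda(v)$ be the set of all $j$ such that the $j$-th child of $v$ is a
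node having the same level as $v$. We take as set of colors
\[
D_S:=\{(g,J): g\in S,\ J\subseteq[\ari(g)]\}.
\]
Let $w(F,\lambda)$ be the word obtained by visiting the nodes $v$ of $F$ in preorder and writing,
for each of them, $\dg(g_v)$ copies of the letter of color $(g_v,J_\lambda(v))$ and level
$\lambda(v)$.

\begin{Theorem}\label{thm:operads}
For any operad $\Op$ and any generating set $S$, the formula
\[
\Phi(\E_x):=\sum_{\ev(t)=x}\ \sum_{\lambda\text{ packed leveling of }t}\M_{w(t,\lambda)}
\]
defines an embedding $\Phi:\Nat(\Op)\to\W^{D_S}$. Thus $\Nat(\Op)$ has a polynomial realization on
$D_S$-ordered alphabets, with nonnegative integer coefficients, for which the alphabet with a single
level is already faithful.
\end{Theorem}

\begin{proof}
For each forest $F$, let $\Psi(\E_F)$ be the sum of the $\M_{w(F,\lambda)}$ over the packed
levelings of $F$. By Lemma~\ref{lem:fibers}, it suffices to show that $\Psi$ is a Hopf algebra
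morphism and that $\pi\circ\Psi$ is injective, for then $\Phi=\Psi\circ\iota$.

A leveling in $I$ is, in a unique way, a packed leveling followed by a strictly increasing map, and
this map does not affect colors. Hence $\rr_I:=\mm_I\circ\Psi$ is given by
\[
\rr_I(\E_F)=\sum_{\lambda\text{ leveling of }F\text{ in }I}w(F,\lambda).
\]
A leveling of $FF'$ is a pair of levelings of $F$ and $F'$, and the corresponding words are
concatenated. So $\rr_I$ is multiplicative.

Let $\lambda$ be a leveling of $F$ in $I+I'$. Then $U:=\lambda^{-1}(I)$ is upper, and $\lambda$
restricts to a leveling $\lambda'$ of $F_U$ in $I$ and a leveling $\lambda''$ of $F^U$ in $I'$.
Every triple $(U,\lambda',\lambda'')$ arises exactly once. The two ends of an edge leaving $U$ have
different levels, so cutting these edges changes no set $J_\lambda(v)$. Therefore
\[
\theta(w(F,\lambda))=w(F_U,\lambda')\otimes w(F^U,\lambda''),
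\]
and \eqref{eq:cuts} gives $\theta\circ\rr_{I+I'}=(\rr_I\otimes\rr_{I'})\circ\Delta$. Since the
$\mm_I$ satisfy (R2) and (R3), and $\mm_\N$ is injective, $\Psi$ is a Hopf algebra morphism.

When $I$ is a singleton, $F$ has just one leveling, and $J_\lambda(v)$ is the set of positions of
the children of $v$ which are not leaves. The word $w(F,\lambda)$ determines the list of the pairs
$(g_v,J_\lambda(v))$: read the first letter $(g,J)$, delete $\dg(g)$ letters, and repeat. This list
determines $F$. Indeed, its first entry gives the first root and the positions of its nontrivial
subterms, these subterms are then read recursively from left to right, and the same is done for the
following terms. So $\pi\circ\Psi$ sends distinct forests to distinct words.
\end{proof}

For instance, let $g$ be binary of degree $1$, and put $a:=(g,\emptyset)$, $b:=(g,\{1\})$, and
$c:=(g,\{2\})$. In the free operad on $g$,
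\[
\Phi(\E_g)=\M_{a_1},\qquad
\Phi(\E_{g\circ_1g})=\M_{b_1a_1}+\M_{a_1a_2},\qquad
\Phi(\E_{g\circ_2g})=\M_{c_1a_1}+\M_{a_1a_2}.
\]
Summing over increasing labelings of a forest is an idea already present in \cite{FNT14,Gir23}. The
morphism of \cite[Theorem~5.1]{Gir23} uses strictly increasing ones, and so cannot separate
$g\circ_1g$ from $g\circ_2g$. The new ingredient is to allow equalities and to record them in the
colors.

Theorem~\ref{thm:operads} also covers operads outside the scope of \cite{Gir23}. An example is the
additive monoid $\{0,2,3,4,\dots\}$, seen as an operad concentrated in arity $1$. Its indecomposable
elements satisfy $2+2+2=3+3$, so none of its presentations preserves the number of nodes.

\section{Polynomial realizations and freeness}\label{sec:freeness}

\begin{Theorem}\label{thm:main}
For a connected graded Hopf algebra $H$ over any field, the following assertions are equivalent:
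\begin{enumerate}
\item[\rm(i)] $H$ admits a polynomial realization;
\item[\rm(ii)] $H$ is free;
\item[\rm(iii)] $H$ embeds into $\W^D$ for some set $D$.
\end{enumerate}
\end{Theorem}

We have seen that (iii) implies (i). The next two subsections prove the other implications.

\subsection{From realizations to freeness}
Graded subalgebras of $\Pol A$ need not be free, as the one generated by $a^2$ and $a^3$ shows, so
(R3) has to be used. Elements $P_1,\dots,P_m$ of $\Pol A$ are \emph{right independent} if
$\sum_iP_iQ_i=0$, with $Q_i\in\Pol A$, forces all the $Q_i$ to vanish. Our first lemma is Cohn's
weak algorithm \cite[Chapter~2]{Coh06}. We recall the proof, since supports may be infinite.

\begin{Lemma}\label{lem:weak}
Let $P_1,\dots,P_m\in\Pol A$ be homogeneous, of degrees $d_1\le\dots\le d_m$. If they are not right
independent, then $P_j\in\sum_{i<j}P_i\Pol A$ for some $j$.
\end{Lemma}

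\begin{proof}
Taking a homogeneous component, we get a nontrivial relation $\sum_iP_iQ_i=0$ in which $Q_i$ is
homogeneous of degree $n-d_i$. Let $j$ be maximal with $Q_j\ne0$, and let $w$ be a word in the
support of $Q_j$. For $Q\in\Pol A$, let $\partial Q$ be the polynomial in which each word $u$ has
the coefficient of $uw$ in $Q$. For $i\le j$, the length of $w$ is at most $n-d_i$, so
$\partial(P_iQ_i)=P_i\,\partial Q_i$. Hence $\sum_{i\le j}P_i\,\partial Q_i=0$, and $\partial Q_j$
is a nonzero scalar.
\end{proof}

The second lemma brings a dependence back from polynomials to $H$. It plays the role of the
closedness property which is combined with the weak algorithm in \cite{Kha05,YZ26}. Obtaining such a
property from the coproduct by induction on the degree is an idea of Kharchenko \cite{Kha05}.

\begin{Lemma}\label{lem:descent}
Let $\rr:H\to\Pol A$ be an injective graded algebra morphism, and let
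$\rho:=(\rr\otimes\rr)\circ\Delta$. Let $x_1,\dots,x_j\in H$ be such that
$\rr(x_1),\dots,\rr(x_{j-1})$ are right independent and
\begin{equation}\label{eq:dependence}
\rho(x_j)=\sum_{i<j}\rho(x_i)Z_i\qquad\text{for some }Z_i\in\Pol{A,A}.
\end{equation}
Then $x_j\in\sum_{i<j}x_iH$.
\end{Lemma}

\begin{proof}
Write each $Z\in\Pol{A,A}$ as $\sum_u u\otimes Z[u]$, where $u$ runs over the words and
$Z[u]\in\Pol A$. Let $Z^{(q)}$ be the part of $Z$ of degree $q$ in the second factor. Let $R$ be the
set of all $Z$ such that $Z[u]\in\rr(H)$ for every $u$. Since $(ZZ')[u]$ is the finite sum
$\sum_{u=u'u''}Z[u']Z'[u'']$, the set $R$ is a subalgebra. It contains $\rho(H)$, and it is stable
under $Z\mapsto Z^{(q)}$ because $\rr(H)$ is graded.

We show by induction on $q$ that $Z_i^{(q)}\in R$ for all $i<j$. By the counit axiom,
$\rho(x)^{(0)}=\rr(x)\otimes1$. So \eqref{eq:dependence} gives
\begin{equation}\label{eq:slice}
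\sum_{i<j}(\rr(x_i)\otimes1)\,Z_i^{(q)}
=\rho(x_j)^{(q)}-\sum_{i<j}\sum_{q'<q}\rho(x_i)^{(q-q')}Z_i^{(q')},
\end{equation}
and the right-hand side lies in $R$ by the induction hypothesis. Let $\xi$ be any linear form on
$\Pol A$ vanishing on $\rr(H)$, and set $\tilde\xi(Z):=\sum_u\xi(Z[u])\,u\in\Pol A$. The map
$\tilde\xi$ vanishes on $R$, and $\tilde\xi((P\otimes1)Z)=P\,\tilde\xi(Z)$ for all $P\in\Pol A$.
Applying it to \eqref{eq:slice}, we obtain $\sum_{i<j}\rr(x_i)\,\tilde\xi(Z_i^{(q)})=0$. By right
independence, $\tilde\xi(Z_i^{(q)})=0$ for all $i<j$. As $\xi$ is arbitrary, $Z_i^{(q)}\in R$.

Each $Z_i$ is a finite sum of its parts $Z_i^{(q)}$, so $Z_i[\epsilon]=\rr(y_i)$ for some
$y_i\in H$. The map $Z\mapsto Z[\epsilon]$ is an algebra morphism, and it sends $\rho(x)$ to
$\rr(x)$ by the counit axiom. It turns \eqref{eq:dependence} into
$\rr(x_j)=\rr(\sum_{i<j}x_iy_i)$, and $\rr$ is injective.
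\end{proof}

\begin{proof}[Proof of {\rm(i)} $\Rightarrow$ {\rm(ii)}]
Let $X$ be a minimal generating set of $H$, and suppose that it does not generate $H$ freely. Take a
nontrivial homogeneous relation of least degree, and group its monomials according to their first
letter. We get distinct $x_1,\dots,x_m\in X$, numbered by weakly increasing degree, and elements
$y_i\in H$ such that $\sum_ix_iy_i=0$. The $y_i$ are nonzero by minimality of the degree.

For any faithful alphabet $A$, the polynomials $\rr_A(x_1),\dots,\rr_A(x_m)$ are thus not right
independent. By Lemma~\ref{lem:weak}, there is a least index $j(A)\in[m]$ such that
\[
\rr_A(x_{j(A)})\in\sum_{i<j(A)}\rr_A(x_i)\Pol A .
\]
Among the faithful alphabets, which exist by (R4), choose one $A$ for which $j(A)$ is as large as
possible. Put $B:=A\oplus A$ and $\rho:=(\rr_A\otimes\rr_A)\circ\Delta$. By (R3),
$\theta\circ\rr_B=\rho$. This map is injective, so $B$ is faithful, and hence $j:=j(B)\le j(A)$.

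By Lemma~\ref{lem:weak} and the minimality in the definition of $j(A)$, the polynomials
$\rr_A(x_1),\dots,\rr_A(x_{j-1})$ are right independent. On the other hand,
$\rr_B(x_j)=\sum_{i<j}\rr_B(x_i)Q_i$ for some $Q_i\in\Pol B$. Applying $\theta$ gives
\eqref{eq:dependence} with $Z_i=\theta(Q_i)$. By Lemma~\ref{lem:descent},
$x_j\in\sum_{i<j}x_iH$. So $x_j$ is a linear combination of $x_1,\dots,x_{j-1}$ modulo $H_+^2$,
which contradicts the choice of $X$.
\end{proof}

\subsection{From freeness to realizations}
Let $H$ be free, let $X$ be a minimal generating set, and let $X_n:=X\cap H_n$. The subalgebra
$H^{(n)}$ generated by $H_1,\dots,H_n$ is a Hopf subalgebra, freely generated by
$X_1\cup\dots\cup X_n$. The next lemma rests on the standard fact that the $2$-cocycles of a tensor
coalgebra are coboundaries.

\begin{Lemma}\label{lem:extension}
Let $L$ be a cofree Hopf algebra and let $\phi:H^{(n-1)}\to L$ be a Hopf algebra morphism, where
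$n\ge1$. For each $x\in X_n$, there is $y_x\in L_n$ such that
$\delta(y_x)=(\phi\otimes\phi)\delta(x)$. For any choice of such elements, setting $\phi(x):=y_x$
extends $\phi$ to a Hopf algebra morphism $H^{(n)}\to L$.
\end{Lemma}

\begin{proof}
Since $\delta(x)\in H^{(n-1)}_+\otimes H^{(n-1)}_+$, the element $z:=(\phi\otimes\phi)\delta(x)$ is
defined, and coassociativity gives $(\delta\otimes\id)(z)=(\id\otimes\delta)(z)$. Identify $L$ with
the tensor coalgebra on $P:=\Prim(L)$. For $a,b\ge1$, let $z_{a,b}$ be the component of $z$ in
$P^{\otimes a}\otimes P^{\otimes b}$, viewed as an element of $P^{\otimes(a+b)}$. In
$P^{\otimes a}\otimes P^{\otimes b}\otimes P^{\otimes c}$, the identity above reads
$z_{a+b,c}=z_{a,b+c}$. Hence $z_{a,b}=z_{1,a+b-1}$ for all $a,b\ge 1$, and
$y_x:=\sum_{k\ge2}z_{1,k-1}$ satisfies $\delta(y_x)=z$.

By freeness, $\phi$ extends to an algebra morphism on $H^{(n)}$. The algebra morphisms
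$\Delta\circ\phi$ and $(\phi\otimes\phi)\circ\Delta$ agree on the generators, so they are equal.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} $\Rightarrow$ {\rm(iii)}]
Take $D:=X$. Let $\zeta:H\to\Pol D$ be the algebra morphism sending each $x\in X_n$ to the word made
of $n$ copies of the letter $x$. It sends distinct monomials in $X$ to distinct words, so it is
injective. We build a Hopf algebra morphism $\phi:H\to\W^D$ such that $\pi\circ\phi=\zeta$, which is
then injective.

Start from the unit map on $H^{(0)}=\K$, and suppose that $\phi$ is defined on $H^{(n-1)}$. For
$x\in X_n$, Proposition~\ref{prop:cofree} and Lemma~\ref{lem:extension} provide an element $y_x$.
The polynomial $\zeta(x)-\pi(y_x)$ is a finite linear combination of words of length $n$. Each such
word is $\pi(\M_u)$ for a packed word $u$ with one level, and this $\M_u$ is primitive. Adding a
suitable primitive element to $y_x$, we can therefore arrange that $\pi(y_x)=\zeta(x)$. By
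Lemma~\ref{lem:extension}, $\phi$ extends to $H^{(n)}$, and $\pi\circ\phi=\zeta$ still holds.
\end{proof}

The construction of $\phi$ from $\zeta$ is a noncommutative analogue, without uniqueness, of the
construction of a morphism to quasi-symmetric functions from a character \cite{ABS06}.

Theorem~\ref{thm:main} also gives negative results which hold for every class of related alphabets.
For instance, the enveloping algebra of a positively graded Lie algebra has no PR unless this Lie
algebra is free. Besides, a PR restricts to any Hopf subalgebra. So $\W^D$ is free, and we recover
the case of \cite[Theorem~A]{YZ26} needed below: \emph{graded Hopf subalgebras of a free Hopf
algebra are free}.

\section{Primitive elements and numbers of colors}\label{sec:colors}

\begin{Theorem}\label{thm:criterion}
Let $L$ be a free and cofree Hopf algebra with finite-dimensional homogeneous components. A Hopf
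algebra $H$ embeds into $L$ if and only if $H$ is free and $p_n(H)\le p_n(L)$ for all $n\ge1$.
\end{Theorem}

\begin{proof}
The conditions are necessary, since Hopf subalgebras of $L$ are free and embeddings preserve
primitive elements.

Conversely, assume that they hold. Let $Q_n:=\Prim(H)_n\cap H_+^2$, and let $Y_n$ be a basis of a
complement of $Q_n$ in $\Prim(H)_n$. Since $Y_n$ is linearly independent modulo $H_+^2$, there is a
minimal generating set $X$ with $Y_n\subseteq X_n$ for all $n$. It suffices to extend any embedding
$\phi:H^{(n-1)}\to L$ to an embedding of $H^{(n)}$.

We have $Q_n\subseteq H^{(n-1)}$ and $|Y_n|+\dim Q_n=p_n(H)\le p_n(L)$. We can thus choose elements
$y_x\in\Prim(L)_n$, for $x\in Y_n$, which are linearly independent modulo $\phi(Q_n)$. They satisfy
the condition of Lemma~\ref{lem:extension}, because $\delta(x)=0$. For $x\in X_n\setminus Y_n$, take
any $y_x$ given by that lemma. The resulting morphism $\phi:H^{(n)}\to L$ is injective in degrees
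less than $n$ and on $\Prim(H)_n$. If $h\in H_n$ and $\phi(h)=0$, then
$(\phi\otimes\phi)\delta(h)=0$. Hence $\delta(h)=0$, and so $h=0$. Thus $\phi$ is injective in all
degrees up to $n$.

The image $L':=\phi(H^{(n)})$ is a Hopf subalgebra of $L$, so it is free. It is generated in degrees
at most $n$, and $\phi:H^{(n)}\to L'$ is bijective in these degrees. Therefore $\phi$ maps
$X_1\cup\dots\cup X_n$ bijectively onto a minimal generating set of $L'$. This set generates $L'$
freely, so $\phi$ is injective on $H^{(n)}$.
\end{proof}

Andrews, Gagnon, G\'elinas, Schlums, and Zabrocki \cite{AGGSZ25} obtained a criterion of the same
form for embeddings between free \emph{cocommutative} Hopf algebras over $\mathbb C$. When $H$ is
also cofree and has the same Hilbert series as $L$, Theorem~\ref{thm:criterion} gives back Foissy's
theorem that $H$ and $L$ are isomorphic \cite{Foi12}.

The \emph{color number} $\kappa(H)$ is the least $s\ge1$ such that $H$ embeds into $\W^{(s)}$, or
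$\infty$ if there is no such $s$. Since $\W^{(s)}$ is free and cofree,
Proposition~\ref{prop:cofree} and \eqref{eq:growth} give the following.

\begin{Corollary}\label{cor:colors}
For any free Hopf algebra $H\ne\K$, in particular for $H=\Nat(\Op)$ with $\Op\ne\{\mathbf 1\}$,
\[
\kappa(H)=\Big\lceil\,\sup_{n\ge1}\,\big(p_n(H)/c_n\big)^{1/n}\Big\rceil .
\]
Thus $\kappa(H)$ is finite if and only if $p_n(H)\le C^n\,n!$ for some constant $C$ and all $n$, and
$H$ embeds into $\W$ itself if and only if $p_n(H)\le c_n$ for all $n$.
\end{Corollary}

\section{Operads with small and large arities}\label{sec:arities}
Let $\T_k$ be the free operad on one generator of arity $k$ and degree $1$, and let
$h_{k,n}:=\dim\Nat(\T_k)_n$. The generating series $\tau$ of the terms other than $\perp$ satisfies
$\tau=t(1+\tau)^k$. Applying Lagrange inversion to each power $\tau^r$, we obtain, for $n\ge1$,
\begin{equation}\label{eq:forests}
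h_{k,n}=\sum_{r=1}^n\frac rn\binom{kn}{n-r}.
\end{equation}

\begin{Proposition}\label{prop:binary}
If $\Op$ is generated by $m\ge1$ distinct elements of degree $1$ and arities at most $2$, then
$\kappa(\Nat(\Op))=m$.
\end{Proposition}

\begin{proof}
Since $p_1(\Nat(\Op))=m$, at least $m$ colors are needed. Let $S$ be the generating set, and let
$S'$ consist of $m$ binary generators of degree $1$. By Lemma~\ref{lem:fibers}, $\Nat(\Op)$ embeds
into $\Nat(\T(S))$. By \eqref{eq:cuts}, giving extra leaves on the right to the nodes of arity less
than $2$ embeds $\Nat(\T(S))$ into $H:=\Nat(\T(S'))$. It remains to prove that $p_n(H)\le m^nc_n$
for all $n$.

For $k=2$, the summand of \eqref{eq:forests} is $\binom{2n-1}{n-r}-\binom{2n-1}{n-r-1}$. Hence
$\dim H_n=m^n\binom{2n-1}{n}$. For $n=1,\dots,6$, these binomial coefficients are
$1,3,10,35,126,462$. This settles $n=1,4,5$. For $n\ge6$, we have
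$\binom{2n-1}{n}\le f_{n-1}\le c_n$ by induction: indeed $462\le541$, the left-hand side grows by a
factor less than $4$ at each step, and $f_n\ge nf_{n-1}$.

Finally, for $g\in S'$ and a term $t$ of degree $n-1\ge1$, the component of
$\delta(\E_{g(t,\perp)})$ in $H_1\otimes H_{n-1}$ is $\E_g\otimes\E_t$. So $\delta$ has rank at
least $m^2$ on $H_2$ and at least $2m^3$ on $H_3$. This gives $p_2(H)\le2m^2$ and $p_3(H)\le8m^3$.
\end{proof}

For instance, $\Nat(\T_2)$ embeds into $\W$ with no colors, although its morphism to $\W$ in
\cite{Gir23} has a nonzero kernel. For $k\ge3$, no morphism from $\Nat(\T_k)$ to $\W$ is injective:
since $h_{k,2}=k+1$ and $h_{k,1}=1$, we have $p_2(\Nat(\T_k))\ge k>c_2$.

\begin{Theorem}\label{thm:asymptotic}
As $k\to\infty$,
\[
\kappa(\Nat(\T_k))\sim(e\ln2)\,\frac{k}{\ln k}.
\]
\end{Theorem}

\begin{proof}
Let $k\ge2$ and $p_n:=p_n(\Nat(\T_k))$. Each summand of \eqref{eq:forests} is at most
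$k^{n-r}n^{n-r}/(n-r)!\le e^nk^{n-r}$. Hence
\begin{equation}\label{eq:upper}
p_n\le h_{k,n}\le2e^nk^{n-1}.
\end{equation}
Fix $\eta>0$. By \eqref{eq:growth}, there is $n_0$, independent of $k$, such that
$(2/c_n)^{1/n}\le(1+\eta)(e\ln2)/n$ for all $n\ge n_0$. For these $n$,
\[
(p_n/c_n)^{1/n}\le(1+\eta)(e^2\ln2)\,k\,\frac{k^{-1/n}}{n}\le(1+\eta)(e\ln2)\frac{k}{\ln k},
\]
where we used $xe^{-x}\le e^{-1}$ with $x=(\ln k)/n$. For $n<n_0$, \eqref{eq:upper} gives
$(p_n/c_n)^{1/n}\le2ek^{1-1/n_0}=o(k/\ln k)$. The upper bound now follows from
Corollary~\ref{cor:colors}.

For the lower bound, keep only $r=1$ in \eqref{eq:forests} and use $n!\le e\,n^{n+1/2}e^{-n}$. This
gives
\[
h_{k,n}\ge(k-1)^{n-1}\frac{n^{n-1}}{n!}\ge(k-1)^{n-1}e^{n-1}n^{-3/2}.
\]
By \eqref{eq:upper}, the rank of $\delta$ in degree $n$ is at most
$\sum_{0<i<n}h_{k,i}h_{k,n-i}\le4ne^nk^{n-2}$. Therefore
\[
p_n\ge e^nk^{n-1}\Big((1-1/k)^{n-1}e^{-1}n^{-3/2}-\frac{4n}{k}\Big).
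\]
Take $n:=\lfloor\ln k\rfloor$. The last factor is then asymptotic to $e^{-1}n^{-3/2}$, and
$k^{1/n}\to e$. So $p_n^{1/n}\ge(1-o(1))\,k$, while $c_n^{1/n}\sim(\ln k)/(e\ln2)$ by
\eqref{eq:growth}. Corollary~\ref{cor:colors} concludes the proof.
\end{proof}

\section*{Open questions and future work}
The existence of a PR is now decided by freeness, and the number of colors by the primitive
elements. Three questions remain open here.
\begin{enumerate}
\item[\bf(1)] The embeddings of Theorem~\ref{thm:criterion} depend on choices and may involve signs,
while the positive formula of Theorem~\ref{thm:operads} uses $2^k$ colors for $\T_k$. How many colors
are needed if the coefficients are required to be nonnegative?
\item[\bf(2)] A formula for $p_n(\Nat(\T(S)))$ would make Corollary~\ref{cor:colors} explicit for
all free operads. Is $\Nat(\T(S))$ cofree when all the generators have arity at least $2$? For finite
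$S$ and in characteristic zero, a positive answer would imply self-duality by \cite{Foi12}, and would
address the second question of \cite{Gir23}.
\item[\bf(3)] Is there an analogue of Theorem~\ref{thm:main} for realizations in partially commuting
variables?
\end{enumerate}

\end{document}
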